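\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\ocr}{\omega_{\rm cr}}
\DeclareMathOperator{\ind}{ind}

\title[Aharonov--Bohm Laplacians on general conical layers]{Critical flux and eigenvalue asymptotics for Aharonov--Bohm Laplacians on conical layers of arbitrary cross-section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

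\begin{abstract}
We study the Dirichlet Laplacian with an Aharonov--Bohm field in a layer around a cone with an arbitrary smooth cross-section. The discrete spectrum is infinite exactly when the flux is below a critical value determined by a Hill equation. In that regime we find the asymptotics of the individual eigenvalues, which is new even for circular cones without a field. For layers outside any convex cone, and for layers around nearly circular cones, all eigenvalues disappear at the critical flux. We prove this through a Hardy inequality whose weight has optimal decay and does not vanish on the boundary. The latter property answers a question of Krej\v{c}i\v{r}\'ik, Lotoreichik and Ourmi\`eres-Bonafos. Examples show that the total disappearance of eigenvalues does not extend to all conical layers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and state of the art}
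A particle confined by hard walls to a layer around a circular cone has infinitely many bound states \cite{DEK,ET}, and their counting function grows logarithmically at the threshold \cite{DOR}. Krej\v{c}i\v{r}\'ik, Lotoreichik and Ourmi\`eres-Bonafos \cite{KLO} found that a solenoid on the axis can destroy all of them. For width $\pi$, half-opening angle $\theta$ and flux $\omega\in(0,1/2]$, they proved that the discrete spectrum is empty if $2\omega\ge\cos\theta$. Otherwise the number of eigenvalues below $1-E$ is
\begin{equation}\label{KLO}
\frac{\sqrt{\cos^2\theta-4\omega^2}}{4\pi\sin\theta}\,|\ln E|+O(1),\qquad E\to0+.
\end{equation}
At the critical flux they obtained a Hardy inequality whose weight vanishes on one wall, and asked whether this vanishing can be avoided. Their proofs rest on separation of the angular variable.

Without rotational symmetry, only the non-magnetic problem seems to have been treated. Ourmi\`eres-Bonafos and Pankrashkin \cite{OP} found the counting function for any smooth cross-section up to an error $o(|\ln E|)$. Egger, Kerner and Pankrashkin \cite{EKP} extended this to soft walls. We know of no threshold asymptotics for the individual eigenvalues, even in the circular case.

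In this paper we remove the symmetry assumption from \cite{KLO} and replace \eqref{KLO} by asymptotics for each eigenvalue. Our reduction near infinity follows \cite{OP}, and the one-dimensional counting goes back to \cite{KS,HM}. The passage from a local to a global Hardy inequality follows \cite{CK,KLO}. Two arguments appear to be new. One shows that positivity of the effective operator on a convex cross-section passes to its outer parallel curves. The other is a one-sided comparison between energy scales, which requires no assumption on threshold resonances.

\subsection{The magnetic Laplacian on a general conical layer}
Let $\gamma\colon\T=\R/\ell\Z\to\mathbb S^2$ be a simple closed $C^4$ curve, parametrised by arc length, which is not a great circle. Let $\cC$ be the closed cone over one of the two regions bounded by $\gamma$, and let $\mathbf n(s)$ be its outer unit normal at $\gamma(s)$. The geodesic curvature is defined by $\mathbf n'=\kappa\gamma'$. Thus $\kappa\not\equiv0$, and $\kappa\ge0$ if $\cC$ is convex.

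Let $\delta$ be the signed distance to $\partial\cC$, negative inside $\cC$. For $d\in\R$ we consider the layer
\[
\Lambda_d:=\{\bx\in\R^3:\ d<\delta(\bx)<d+\pi\}.
\]
Up to translation and scaling, the layer of \cite{KLO} is $\Lambda_{-\pi}$ for a circular cone, and that of \cite{OP} is $\Lambda_{-\pi/2}$.

The solenoid is a line $\Gamma=\R\mathbf e$ with $|\mathbf e|=1$, $\mathbf e\in\operatorname{int}\cC$ and $-\mathbf e\notin\cC$. Let $\phi$ be the polar angle around $\Gamma$, oriented so that it increases by $2\pi$ along $\gamma$. Put $\mathbf A=\omega\nabla\phi$ and $\Omega=\Lambda_d\setminus\Gamma$. The operator $\mathsf H$ in $L^2(\Omega)$ is associated with the closure of
\[
Q[u]=\|(i\nabla-\mathbf A)u\|^2,\qquad u\in C_0^\infty(\Omega).
\]
By gauge invariance and complex conjugation we may assume $\omega\in[0,1/2]$.

The effective operator on the cross-section acts in $L^2(\T)$ as
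\[
\mathsf K_\omega:=D^2-\frac{\kappa^2}{4},\qquad D:=i\frac{d}{ds}-\frac{2\pi\omega}{\ell}.
\]
We denote its eigenvalues by $\lambda_1(\omega)\le\lambda_2(\omega)\le\cdots$. By Floquet theory \cite[\S XIII.16]{RS}, $\lambda_1$ is continuous and strictly increasing on $[0,1/2]$, and $\lambda_2(\omega)\ge\lambda_1(1/2)$. A constant test function gives $\lambda_1(0)<0$.

If $\lambda_1(1/2)\ge0$, the \emph{critical flux} $\ocr\in(0,1/2]$ is the zero of $\lambda_1$. In this case $2\cos(2\pi\ocr)$ is the trace of the monodromy matrix of $y''+\kappa^2y/4=0$. Otherwise we put $\ocr=\infty$. As in \cite[Thm.~5]{OP}, a constant test function gives
\[
\ocr\ge\frac1{4\pi}\Big(\ell\int_\T\kappa^2\,ds\Big)^{1/2}.
\]
Since $D^2\ge(2\pi\omega/\ell)^2$, we also have $\ocr\le\ell\|\kappa\|_\infty/4\pi$ whenever the latter number is at most $1/2$. For a circle of geodesic radius $\theta<\pi/2$, both bounds equal $\frac12\cos\theta$.

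\subsection{Main results}
Let $E_1\le E_2\le\cdots$ be the eigenvalues of $\mathsf H$ below $1$, and let $\cN_{1-E}$ be the number of those below $1-E$. We write the negative eigenvalues of $\mathsf K_\omega$, with multiplicity, as $-\mu_1^2,\dots,-\mu_m^2$ with $\mu_j>0$. Thus $m\ge1$ if and only if $\omega<\ocr$.

\begin{thm}\label{T1}
For all $\cC$, $d$, $\Gamma$ and $\omega$ the following hold.
\begin{enumerate}
\item[(i)] $\sigma_{\rm ess}(\mathsf H)=[1,\infty)$.
\item[(ii)] $\cN_{1-E}=\dfrac{\mu_1+\dots+\mu_m}{2\pi}\,|\ln E|+O(1)$ as $E\to0+$.
\end{enumerate}
In particular, the discrete spectrum is infinite if and only if $\omega<\ocr$.
\end{thm}

The next theorem resolves the bounded remainder.

\begin{thm}\label{T2}
Let $\omega<\ocr$ and $M=\operatorname{diag}(\mu_1,\dots,\mu_m)$. There are a unitary $m\times m$ matrix $U$ and an integer $k_0$ such that
\[
1-E_k=e^{-\tau_{k+k_0}}\,(1+o(1)),\qquad k\to\infty,
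\]
where $\tau_1\le\tau_2\le\cdots$ are the positive zeros of $\det(1-Ue^{i\tau M})$, with multiplicity. In particular, if $m=1$, then $1-E_k\sim C_*e^{-2\pi k/\mu_1}$ for some $C_*>0$.
\end{thm}

We have $m=1$ whenever $\omega<\ocr\le1/2$. For the operator of \cite{KLO}, and for that of \cite{DOR} when $\omega=0$, we obtain a geometric law of the kind familiar from the Efimov effect:
\[
1-E_k\sim C_*\exp\Big(-\frac{4\pi k\sin\theta}{\sqrt{\cos^2\theta-4\omega^2}}\Big).
\]

We turn to $\omega\ge\ocr$, where $\lambda_1(\omega)\ge0$. Put
\[
W(\bx):=\frac1{1+|\bx|^2}\Big(\lambda_1(\omega)+\frac1{\ln^2(2+|\bx|)}\Big).
\]

\begin{thm}[Hardy inequality]\label{T3}
Let $\omega\ge\ocr$, and assume one of the following.
\begin{enumerate}
\item[(a)] $\cC$ is convex, $d\ge0$, and $\mathbf e\cdot\bx\ge0$ for all $\bx\in\cC$.
\item[(b)] $d<0$, $\Gamma$ is the axis of a convex circular cone $\cC_0$, and $\gamma$ lies in a sufficiently small $C^4$-neighbourhood of the cross-section of $\cC_0$. The neighbourhood depends only on $\cC_0$ and $d$.
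\end{enumerate}
Then there is $c>0$ such that
\begin{equation}\label{hardy}
Q[u]-\|u\|^2\ge c\int_\Omega W|u|^2\,d\bx,\qquad u\in C_0^\infty(\Omega).
\end{equation}
In particular, the discrete spectrum is empty. The inequality fails, for every $c>0$, with any weight $\widetilde W$ such that $\widetilde W/W\to\infty$ at infinity.
\end{thm}

Every convex cone admits a direction $\mathbf e$ as in (a), because its interior meets its dual cone. Case (b) contains the setting of \cite{KLO}. There $W$ is positive on the closed layer and dominates a multiple of the weight in \cite[Thm.~1.6]{KLO}. Restricting \eqref{hardy} to axisymmetric functions therefore answers their question.

One might hope that the discrete spectrum is empty for $\omega\ge\ocr$ in general, at least for a well-placed solenoid. This is false.

\begin{prop}\label{P4}
Let $\cC$ be convex and $k\in\mathbb N$. Then $\mathsf H$ has at least $k$ eigenvalues below $1$, for every $\omega$, in each of the following cases:
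\begin{enumerate}
\item[(i)] $d=-\pi$ and $\mathbf e$ is sufficiently close to $\partial\cC$;
\item[(ii)] $\cC$ is not circular, $d<-d_0(\cC,k)$ with $d_0$ large, and $\Gamma$ is arbitrary.
\end{enumerate}
\end{prop}

Thus circular cones are the only convex cones for which the eigenvalues can be removed entirely for every $d$. We do not determine, for a given non-circular cone, the exact set of $d<0$ for which this is possible.

\subsection{Structure of the paper}
Section~\ref{S2} describes the form near infinity and treats the essential spectrum. Section~\ref{S3} completes the proof of Theorem~\ref{T1} and proves Theorem~\ref{T2}. Theorem~\ref{T3} is proved in Section~\ref{S4} and Proposition~\ref{P4} in Section~\ref{S5}. Appendix~\ref{SA} contains a compactness lemma.

\section{Essential spectrum}\label{S2}

Put $\fa:=Q-\|\cdot\|^2$. For a Hermitian form $\fb$, let $\ind\fb$ be the maximal dimension of a subspace on which $\fb$ is negative definite. Then $\cN_{1-E}=\ind(\fa+E\|\cdot\|^2)$.

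\subsection{The form near infinity}
Let $I=(d,d+\pi)$ and
\[
\Phi(r,s,t)=r\gamma(s)+t\mathbf n(s),\qquad \rho=r+t\kappa(s).
\]
For large $R$, $\Phi$ maps $(R,\infty)\times\T\times I$ diffeomorphically onto a set $\cE_R\subset\Omega$, and $\Omega_R:=\Omega\setminus\overline{\cE_R}$ is bounded; cf.\ \cite[\S2.1]{OP}. Until the end of Section~\ref{S3}, the shape of $\Omega$ inside a ball plays no role. We write $\fa_R[u]$ for the part of $\fa[u]$ coming from $\Omega_R$. By Lemma~\ref{comp}, the form $\fa_R$ has discrete spectrum in $L^2(\Omega_R)$.

The metric in these coordinates is $dr^2+\rho^2ds^2+dt^2$. The function $\phi\circ\Phi-2\pi s/\ell$ is single-valued, so a gauge transformation turns $\mathbf A$ into $(2\pi\omega/\ell)\,ds$. We always use this gauge together with $\Phi$. Put $v=\rho^{1/2}u$. After an integration by parts in $t$, the contribution of a fixed $r$ to $\fa[u]$ is
\begin{equation}\label{slice}
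\iint\Big[\rho|\partial_ru|^2+\big(|\partial_tv|^2-|v|^2\big)+\frac1\rho\Big(|Du|^2-\frac{\kappa^2}4|u|^2\Big)\Big]ds\,dt .
\end{equation}
Integration by parts in $r$ gives
\begin{equation}\label{rad}
\int_R^\infty\rho|\partial_ru|^2dr=\int_R^\infty\Big(|\partial_rv|^2-\frac{|v|^2}{4\rho^2}\Big)dr+\frac{|v|^2}{2\rho}\Big|_{r=R}.
\end{equation}

Now set $x=\ln r$, $\sigma=\rho/r=1+t\kappa e^{-x}$ and $g=\sigma^{1/2}u$. We regard $g$ as a function of $x$ with values in $L^2(\T\times I)$, and norms of its values refer to that space. Fix a large $R_0=e^{x_0}$. We use \eqref{slice}, \eqref{rad}, and \eqref{rad} once more with $(r,g)$ in place of $(\rho,u)$. This gives
\begin{equation}\label{form}
\begin{split}
\fa[u]={}&\fa_{R_0}[u]+\frac12\iint(\sigma^{-1}-1)|g|^2\Big|_{x=x_0}ds\,dt\\
&+\int_{x_0}^\infty\Big(\|g'\|^2+\fk[g]+e^{2x}\ft[g]+\fp_x[g]\Big)dx ,
\end{split}
\end{equation}
where $\fk[g]=\|Dg\|^2-\frac14\|\kappa g\|^2$, $\ft[g]=\|\partial_tg\|^2-\|g\|^2\ge0$, and
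\[
\fp_x[g]=\iint\Big[\sigma^{-2}\Big|Dg-\frac{i\,\partial_s\sigma}{2\sigma}g\Big|^2-|Dg|^2+\frac{1+\kappa^2}4(1-\sigma^{-2})|g|^2\Big]ds\,dt.
\]
Moreover, $\|u\|^2_{L^2(\cE_{R_0})}=\int_{x_0}^\infty e^{2x}\|g\|^2dx$.

Let $\varphi_j\in H^2(\T)$ be orthonormal eigenfunctions of $\mathsf K_\omega$. Put $\chi(t)=\sqrt{2/\pi}\sin(t-d)$ and $\psi_j=\varphi_j\otimes\chi$. The function $\sigma-1$ and its first two $s$-derivatives are $O(e^{-x})$. Hence
\begin{equation}\label{pert}
|\fp_x[g]|\le Ce^{-x}\big(\|Dg\|^2+\|g\|^2\big),\qquad |\fp_x(\psi_j,g)|\le C_je^{-x}\|g\|,
\end{equation}
where the second bound uses an integration by parts in $s$. The constants do not depend on $x_0$.

\subsection{The inclusion $\sigma(\mathsf H)\supset[1,\infty)$}
Let $p\in\R$, and let $\eta\in C_0^\infty(1,2)$ be non-zero. Define $u_L$ by
\[
\rho^{1/2}u_L=L^{-1/2}\eta(r/L)e^{ipr}\chi(t).
\]
Its norm does not depend on $L$, and $\iiint\rho^{-1}|Du_L|^2=O(L^{-2})$. The polarised forms of \eqref{slice} and \eqref{rad} give, for all $w$ in the form domain,
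\[
|Q(u_L,w)-(1+p^2)\langle u_L,w\rangle|\le CL^{-1}(Q[w]+\|w\|^2)^{1/2}.
\]
By the form version of Weyl's criterion \cite[Thm.~5]{KL}, $1+p^2\in\sigma(\mathsf H)$. Theorem~\ref{T1}(i) now follows from the finiteness of $\ind(\fa+E\|\cdot\|^2)$ for $E>0$, which we prove next.

\section{Discrete spectrum}\label{S3}

For a real solution of $-y''+(q-\mu^2)y=0$ we use the Pr\"ufer angle $\alpha$, defined by $y'/y=-\mu\cot\alpha$. It satisfies
\begin{equation}\label{pruf}
\alpha'=-\mu+\mu^{-1}q\sin^2\alpha .
\end{equation}

\subsection{Asymptotics of the counting function}
Let $J$ be the number of non-positive eigenvalues of $\mathsf K_\omega$. Write
\[
g=\sum_{j\le J}f_j\psi_j+h,\qquad h(x)\perp\psi_1,\dots,\psi_J .
\]
The forms $\fk$ and $\ft$ are simultaneously diagonal, with $\ft[\psi_j]=0$. We have $\lambda_{J+1}>0$, and $\ft\ge3$ on the higher transverse modes. Hence, for large $x$,
\[
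\fk[h]+e^{2x}\ft[h]\ge c\big(\|Dh\|^2+\|h\|^2\big).
\]
By \eqref{pert}, $|\fp_x[g]|\le Ce^{-x}(\sum|f_j|^2+\|Dh\|^2+\|h\|^2)$. With this $C$, define
\[
\mathfrak q_j^\pm[f]=\int_{x_0}^\infty\Big(|f'|^2+(\lambda_j\pm Ce^{-x}+Ee^{2x})|f|^2\Big)dx,\qquad f(x_0)=0 .
\]
We claim that, for $x_0$ large and fixed,
\begin{equation}\label{brack}
\sum_{j\le J}\ind\mathfrak q_j^+\le\cN_{1-E}\le C'+\sum_{j\le J}\ind\mathfrak q_j^- .
\end{equation}

For the lower bound, take $u$ supported in $\cE_{R_0}$ with $h=0$. For the upper bound, impose $f_j(x_0)=0$, and require $u|_{\Omega_{R_0}}$ to be orthogonal to the negative eigenspaces of $\fa_{R_0}$. These are finitely many conditions, independent of $E$. Under them $\fa_{R_0}[u]\ge0$, and the modulus of the boundary term in \eqref{form} is at most
\[
Ce^{-x_0}\|h(x_0)\|^2\le Ce^{-x_0}\int_{x_0}^\infty(\|h'\|^2+\|h\|^2)\,dx .
\]
For large $x_0$ the terms containing $h$ therefore have a non-negative sum. Thus $\fa[u]+E\|u\|^2\ge\sum\mathfrak q_j^-[f_j]$, which proves \eqref{brack}.

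Suppose $\lambda_j=0$. Then $\mathfrak q_j^\pm\ge0$ by Hardy's inequality, because $Ce^{-x}\le\frac14(x-x_0)^{-2}$ for large $x_0$.

Suppose $\lambda_j=-\mu_j^2$. Then $\ind\mathfrak q_j^\pm$ is the number of zeros in $(x_0,\infty)$ of the solution vanishing at $x_0$. The potential is positive beyond $L=\frac12|\ln E|+O(1)$, so at most one zero lies there. On $(x_0,L)$ the function $q=\pm Ce^{-x}+Ee^{2x}$ has $L^1$-norm bounded uniformly in $E$. By \eqref{pruf}, there are $\mu_jL/\pi+O(1)$ zeros. This completes the proof of Theorem~\ref{T1}.

\subsection{Asymptotics of the eigenvalues}
From now on we write $g=\sum_{j\le m}f_j\psi_j+h$ with $h(x)\perp\psi_1,\dots,\psi_m$, and put $\mu=(\mu_1,\dots,\mu_m)$. We identify vectors in $\R^m$ with diagonal matrices. Adding a scalar to a vector means adding it to every entry.

We say that a form $\fb$ \emph{stops at $X$} if it is unchanged when $f_1,\dots,f_m$ are modified on $(X,\infty)$. For such a form and $\alpha\in(\R\setminus\pi\Z)^m$, put
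\[
\ind_X(\fb;\alpha):=\ind\Big(\fb+\sum_j\mu_j\cot\alpha_j\,|f_j(X)|^2\Big)+\sum_j\lfloor\alpha_j/\pi\rfloor .
\]
For $E>0$, put also
\[
\fl_{X,X'}[u]:=\sum_j\int_X^{X'}\Big(|f_j'|^2+(Ee^{2x}-\mu_j^2)|f_j|^2\Big)dx .
\]
We need two lemmas, which are proved after the theorem.

\begin{lem}\label{sturm}
Let $\fb$ stop at $X$. Let $\alpha_j$ solve \eqref{pruf} with $\mu=\mu_j$ and $q=Ee^{2x}$, and assume $\alpha_j(X)\notin\pi\Z$.
\begin{enumerate}
\item[(i)] If $X'\ge X$ and $\alpha_j(X')\notin\pi\Z$ for all $j$, then
\[
\ind_{X'}(\fb+\fl_{X,X'};\alpha(X'))=\ind_X(\fb;\alpha(X)).
\]
\item[(ii)] If each $\alpha_j$ is the angle of the decaying solution, normalised to lie in $(0,\pi)$ near $+\infty$, then $\ind(\fb+\fl_{X,\infty})=\ind_X(\fb;\alpha(X))$.
\end{enumerate}
\end{lem}

Let $U$ be unitary, $e^{i\beta}=\det U$ and $\vartheta\in\R^m$. Choose arguments $\eta_1,\dots,\eta_m$ of the eigenvalues of $Ue^{2i\vartheta}$ with $\sum\eta_j=\beta+2\sum\vartheta_j$. The integer
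\[
Z_{U,\beta}(\vartheta):=\sum_j\lceil\eta_j/2\pi\rceil
\]
does not depend on this choice. It differs from $(\beta+2\sum\vartheta_j)/2\pi$ by at most $m$.

\begin{lem}\label{matrix}
\begin{enumerate}
\item[(i)] $Z_{U,\beta}$ is non-decreasing in each variable. Along a line whose direction has positive entries, it is left-continuous and jumps by $\dim\ker(1-Ue^{2i\vartheta})$. This is also the order of the zero of $\det(1-Ue^{2i\vartheta})$ on that line.
\item[(ii)] If $(U_l,\beta_l)\to(U,\beta)$ and $\varepsilon>0$, then for large $l$ and all $\vartheta$,
\[
Z_{U,\beta}(\vartheta-\varepsilon)\le Z_{U_l,\beta_l}(\vartheta)\le Z_{U,\beta}(\vartheta+\varepsilon).
\]
\item[(iii)] For each Hermitian matrix $B$ there is $(U,\beta)$ such that
\[
\ind(B+\cot\alpha)+\sum_j\lfloor\alpha_j/\pi\rfloor=Z_{U,\beta}(\alpha),\qquad\alpha\in(\R\setminus\pi\Z)^m.
\]
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{T2}]
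\emph{Step 1: decoupling.} For small $E>0$ put $X=X(E)=\lfloor\frac25|\ln E|\rfloor$. Then $e^{-3X}=O(E^{6/5})$ and $Ee^{2X}=O(E^{1/5})$. The second bound in \eqref{pert} gives
\begin{equation}\label{dec}
|\fp_x[g]-\fp_x[h]|\le Ce^{-x}\|g\|^2\le CE^{6/5}e^{2x}\|g\|^2,\qquad x\ge X.
\end{equation}
Let $\fa^X$ be the form \eqref{form} with $\fp_x[g]$ replaced by $\fp_x[h]$ for $x>X$. Then $|\fa[u]-\fa^X[u]|\le CE^{6/5}\|u\|^2$, so
\begin{equation}\label{sand}
\cN_{1-E-CE^{6/5}}\le\ind(\fa^X+E\|\cdot\|^2)\le\cN_{1-E+CE^{6/5}} .
\end{equation}
Moreover, $\fa^X+E\|\cdot\|^2=\fb_E+\fl_{X,\infty}$, where $\fb_E$ stops at $X$.

\emph{Step 2: reduction to a matrix.} Restrict $\fa^X$ to the functions with $f_1=\dots=f_m=0$ on $[X,\infty)$. This is a closed semibounded form in the corresponding subspace of $L^2(\Omega)$. Its spectrum below $-E/2$ is finite, because $\fa^X+\frac E2\|\cdot\|^2\ge\fa+\frac E4\|\cdot\|^2$.

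We call $E$ \emph{regular} if $-E$ is not in this spectrum and none of the decaying solutions in Lemma~\ref{sturm}(ii) vanishes at $X$. Since $X(E)$ is an integer, only countably many small $E$ are not regular. In the rest of the proof all energies are regular.

The form $\fb_E$ is then invertible on the above subspace. Take the Schur complement with respect to the variables $\sqrt{\mu_j}f_j(X)$. This gives an integer $\nu$ and a Hermitian matrix $B$ with
\[
\ind\Big(\fb_E+\sum_j\mu_j\cot\alpha_j|f_j(X)|^2\Big)=\nu+\ind(B+\cot\alpha).
\]
We apply Lemma~\ref{matrix}(iii), and absorb $\nu$ and a shift of the argument into $(U,\beta)$. We obtain $(U_E,\beta_E)$ such that
\[
F_E(\vartheta):=Z_{U_E,\beta_E}(\vartheta)=\ind_X(\fb_E;\vartheta-X\mu)
\]
wherever the right-hand side is defined.

The $j$-th decaying solution is a function of $\xi=x-\frac12|\ln E|$ alone, and $q=e^{2\xi}$. By \eqref{pruf}, its angle equals $\vartheta^0_j-\mu_j\xi+O(e^{2\xi})$ as $\xi\to-\infty$, for a constant $\vartheta_j^0$. Lemma~\ref{sturm}(ii) yields
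\begin{equation}\label{count}
\ind(\fa^X+E\|\cdot\|^2)=F_E\big(\vartheta^0+\tfrac12|\ln E|\,\mu+O(E^{1/5})\big).
\end{equation}
Comparing \eqref{sand} and \eqref{count} with Theorem~\ref{T1}(ii), we see that $\beta_E$ stays bounded as $E\to0$.

\emph{Step 3: comparison of scales.} Let $E/8\le E'\le E/2$ and $X'=X(E')$. The forms $\fb_{E'}$ and $\fb_E+\fl_{X,X'}$ differ in two ways. The first contains the additional term $\int_X^{X'}(\fp_x[g]-\fp_x[h])\,dx$, and its energy parameter is smaller by at least $E/2$. By \eqref{dec}, the second effect dominates for small $E$. Hence
\[
\fb_{E'}\le\fb_E+\fl_{X,X'} .
\]

By \eqref{pruf}, $\alpha_j(x)+\mu_jx$ varies by $O(Ee^{2X'})=O(E^{1/5})$ on $[X,X']$. Lemma~\ref{sturm}(i) therefore gives
\begin{equation}\label{mono}
F_{E'}(\vartheta+CE^{1/5})\ge F_E(\vartheta).
\end{equation}
This holds first for a dense set of $\vartheta$. By monotonicity it holds for all $\vartheta$ after enlarging $C$. Chaining these inequalities and summing a geometric series, we obtain \eqref{mono} for all $E'\le E/2$, with a larger $C$.

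\emph{Step 4: the limit.} By Step 2, $(U_E,\beta_E)$ converges to some $(U_*,\beta_*)$ along a sequence $E^{(l)}\to0$. Fix $\varepsilon>0$ and a large $l$. For $E\le E^{(l)}/2$, use \eqref{mono} to bound $F_E$ from below by $F_{E^{(l)}}$. Use it again to bound $F_E$ from above by $F_{E^{(l')}}$, where $E^{(l')}\le E/2$. Lemma~\ref{matrix}(ii) then gives, for all small $E$ and all $\vartheta$,
\[
Z_{U_*,\beta_*}(\vartheta-\varepsilon)\le F_E(\vartheta)\le Z_{U_*,\beta_*}(\vartheta+\varepsilon).
\]

Put $z(\tau)=Z_{U_*,\beta_*}(\vartheta^0+\tau\mu/2)$. We combine the last bound with \eqref{sand}, \eqref{count} and the monotonicity of $\cN$. For every $\varepsilon>0$ and all large $\tau$, we get
\[
z(\tau-\varepsilon)\le\cN_{1-e^{-\tau}}\le z(\tau+\varepsilon).
\]
Let $U=U_*e^{2i\vartheta^0}$. By Lemma~\ref{matrix}(i), $z(\tau)=\#\{k:\tau_k<\tau\}-k_0$ for $\tau>0$ and some integer $k_0$. Hence $|\ln(1-E_k)|-\tau_{k+k_0}\to0$. For $m=1$, the $\tau_k$ form an arithmetic progression with step $2\pi/\mu_1$.
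\end{proof}

\begin{proof}[Proof of Lemma~\ref{sturm}]
Let $y_j$ be the solution with angle $\alpha_j$. On $[X,X']$ write $f_j=f_j(X)y_j/y_j(X)+f_j^0$, so that $f_j^0(X)=0$. Consider the $j$-th term of $\fl_{X,X'}$ together with $\mu_j\cot\alpha_j(X')|f_j(X')|^2$. By integration by parts, this equals $\mu_j\cot\alpha_j(X)|f_j(X)|^2$ plus the same expression for $f_j^0$.

The functions $f_j^0$ vary independently of all other variables. By Sturm's oscillation theorem, $f_j^0$ contributes to the index the number of zeros of $y_j$ in $(X,X')$. This number is $\lfloor\alpha_j(X)/\pi\rfloor-\lfloor\alpha_j(X')/\pi\rfloor$, which proves (i). The same argument on $(X,\infty)$ proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{matrix}]
(i) Along a line with direction $\dot\vartheta$, the $\eta_j$ can be chosen analytic. Their derivatives are $2\langle\dot\vartheta w_j,w_j\rangle$, where the $w_j$ are normalised eigenvectors. All assertions follow.

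(ii) Eigenvalues depend uniformly continuously on a unitary matrix. For large $l$, the arguments for $(U_l,\beta_l)$ can therefore be chosen within $\varepsilon$ of those for $(U,\beta)$, uniformly in $\vartheta$. Adding $\varepsilon$ to $\vartheta$ adds $2\varepsilon$ to every argument.

(iii) Take $U=(B-i)^{-1}(B+i)$, which does not have the eigenvalue $1$, and choose $\beta$ with $Z_{U,\beta}(0)=0$. Both sides increase by $1$ when some $\alpha_j$ increases by $\pi$, so we may assume $\alpha\in(0,\pi)^m$. We have
\[
2i(B+\cot\alpha)\sin\alpha=(B-i)(Ue^{2i\alpha}-1)e^{-i\alpha}.
\]
Hence $\ind(B+\cot\tau\alpha)$ and $Z_{U,\beta}(\tau\alpha)$ have the same jumps for $0<\tau\le1$. Both are left-continuous and vanish for small $\tau$, so they coincide.
\end{proof}

\section{A Hardy-type inequality}\label{S4}

Throughout this section $\mathsf K_\omega\ge0$, so in particular $\omega\ne0$.

\subsection{Positivity on parallel curves}
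For a circle, $\rho$ does not depend on $s$, and the last term in \eqref{slice} is clearly non-negative. The next lemma replaces this observation for convex cones. Its middle step is the classical argument for symmetrisable operators \cite{Lax}.

\begin{lem}\label{par}
Let $\kappa\ge0$, $r>0$, $t\ge0$ and $\rho=r+t\kappa$. Then
\[
\int_\T\frac1\rho\Big(|Du|^2-\frac{\kappa^2}4|u|^2\Big)ds\ge0,\qquad u\in H^1(\T).
\]
\end{lem}

\begin{proof}
The operator $D$ is self-adjoint and invertible. Put $B=\frac12D^{-1}\kappa$. The inequality $\mathsf K_\omega\ge0$ says exactly that $B^*=\frac12\kappa D^{-1}$ is a contraction. Hence $\|B\|\le1$.

The operator $S=\frac12\kappa^{1/2}D^{-1}\kappa^{1/2}$ is self-adjoint and has the same non-zero spectrum as $B$. Hence $\|S\|\le1$. Since $\kappa^{1/2}B=S\kappa^{1/2}$, we get
\[
\|\rho^{1/2}Bf\|^2=r\|Bf\|^2+t\|S\kappa^{1/2}f\|^2\le r\|f\|^2+t\|\kappa^{1/2}f\|^2=\|\rho^{1/2}f\|^2 .
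\]
So $\rho^{1/2}B\rho^{-1/2}$ is a contraction, and so is its adjoint $\rho^{-1/2}B^*\rho^{1/2}$. Applying the adjoint to $\rho^{-1/2}Du$ gives the claim.
\end{proof}

\subsection{A local Hardy inequality}
For a circular cone with half-opening angle $\theta$ and axis $\Gamma=\R\mathbf e_3$, put
\[
\delta_\theta(\bx)=(x_1^2+x_2^2)^{1/2}\cos\theta-x_3\sin\theta,\qquad L_d=\{d<\delta_\theta<d+\pi\}.
\]
The set $L_d$ is a translate of the layer of \cite{KLO}, and it agrees with $\Lambda_d$ outside a ball.

\begin{prop}\label{local}
Let $\Omega$ be as in Theorem~\ref{T3}(a), or let $\Omega=L_d\setminus\Gamma$. For every large $R$ there is $c_R>0$ such that $\fa[u]\ge c_R\|u\|^2_{L^2(\Omega_R)}$.
\end{prop}

\begin{proof}
Let $u\in C_0^\infty(\Omega)$. We first write $\fa[u]$ as a sum of non-negative terms.

In case (a), let $\cC^\circ=\{\by:\by\cdot\bx\le0\text{ for all }\bx\in\cC\}$ be the polar cone. The nearest-point projection onto $\cC$ splits $\Lambda_d$ into two pieces. One is the cap $\{\bx\in\cC^\circ:|\bx|\in I\}$. The other is the bijective image under $\Phi$ of $(0,\infty)\times\T\times I$. Since $\Gamma\subset\cC\cup\cC^\circ$, the solenoid misses the second piece. Thus \eqref{slice} holds for all $r>0$.

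The first term in \eqref{slice} is non-negative. The second is non-negative after integration in $t$, because $|I|=\pi$. The third is non-negative after integration in $s$, by Lemma~\ref{par}. In the cap, $\mathbf A$ has no radial component, and along each ray
\[
\int_I|\partial_tu|^2t^2\,dt=\int_I|\partial_t(tu)|^2dt\ge\int_I|u|^2t^2\,dt,\qquad t=|\bx| .
\]
So the cap also contributes a non-negative amount.

For $L_d\setminus\Gamma$, the map $\Phi$ with $r\in\R$ and $\rho>0$ parametrises the whole domain. For fixed $r$, the variable $t$ runs over a subinterval of $I$, and $\rho$ does not depend on $s$. Again all three terms in \eqref{slice} are non-negative.

In both cases it follows that
\[
\fa[u]\ge\fa_R[u]\ge\int_{R-1}^R\iint\big(\rho|\partial_ru|^2+|\partial_tv|^2-|v|^2\big)\,ds\,dt\,dr\ge0 .
\]
The bounds on $\fa_R$ extend to its form domain. By Lemma~\ref{comp}, it remains to show that $0$ is not an eigenvalue of $\fa_R$.

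An eigenfunction $u$ would satisfy $\partial_ru=0$ and $v=w(r,s)\chi(t)$ for $R-1<r<R$. Then $w(r,s)(r+t\kappa(s))^{-1/2}$ is independent of $r$ for every $t\in I$. This forces $w=0$ wherever $\kappa\ne0$, so $u$ vanishes on a non-empty open set. In the original gauge, $u$ solves $(i\nabla-\mathbf A)^2u=u$ and is therefore real-analytic. Since $\Omega_R$ is connected, $u=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
\emph{An estimate near infinity.} By \eqref{pert} and $\fk[g]\ge\lambda_1\|g\|^2\ge0$, we have for large $x$
\[
\fk[g]+\fp_x[g]\ge\big(\tfrac12\lambda_1-Ce^{-x}\big)\|g\|^2 .
\]
Combine this with Hardy's inequality $\int\|g'\|^2dx\ge\int\|g\|^2(4x^2)^{-1}dx$. We find $R_1$ and $c_1>0$ such that every $u$ vanishing on $\Omega_{R_1}$ satisfies
\begin{equation}\label{ext}
\fa[u]\ge\int\Big(\frac{\lambda_1}2+\frac1{8x^2}\Big)\|g\|^2dx\ge c_1\int_\Omega W|u|^2d\bx .
\end{equation}
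The constants $R_1$ and $c_1$ can be chosen locally uniformly in $\gamma\in C^4$, and uniformly in $\omega\ge\ocr$. We also use the localisation formula
\begin{equation}\label{ims}
\fa[u]=\fa[\zeta_1u]+\fa[\zeta_2u]-\int\big(|\nabla\zeta_1|^2+|\nabla\zeta_2|^2\big)|u|^2d\bx,
\end{equation}
valid for real Lipschitz functions with $\zeta_1^2+\zeta_2^2=1$.

\emph{Case (a) and the layers $L_d$.} Choose $\zeta_2=0$ on $\Omega_{R_1}$ and $\zeta_1=0$ on $\cE_R$, where $R=R_1+1$. Since $\fa\ge0$, \eqref{ext} and \eqref{ims} give
\[
\fa[u]\ge c_1\int W|u|^2d\bx-C\|u\|^2_{L^2(\Omega_R)}.
\]
Adding a multiple of the inequality in Proposition~\ref{local} proves \eqref{hardy}.

\emph{Case (b).} Let $\gamma_l$ converge in $C^4$ to the cross-section of $\cC_0$. Let $\omega_l\to\omega$ with $\omega_l\ge\ocr(\gamma_l)$, and let $Q_l$, $\fa_l$ and $W_l$ be the corresponding forms and weights. It suffices to prove \eqref{hardy} for large $l$. The limit satisfies $\omega\ge\frac12\cos\theta>0$. So \eqref{hardy} holds on $L_d$ with flux $\omega$, weight $W$ and some constant $c$.

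Fix $0<\varepsilon<\min(c_1,c/2)$. Since $\int^\infty dr/(r\ln r)=\infty$, we can choose radial cut-offs, independent of $l$, with the following properties:
\begin{itemize}
\item $\zeta_1$ is supported in a ball $\mathcal B$;
\item $\zeta_2$ vanishes on all the sets $\Omega_{R_1}$;
\item $|\nabla\zeta_1|^2+|\nabla\zeta_2|^2\le\varepsilon W_l$.
\end{itemize}
By \eqref{ext} and \eqref{ims}, it is enough to show that $w=\zeta_1u$ satisfies
\begin{equation}\label{inner}
\fa_l[w]\ge\frac c2\int W_l|w|^2d\bx\qquad\text{for large }l .
\end{equation}

The signed distance to $\partial\cC_0$ equals $\delta_\theta$ outside $\cC_0^\circ$. On $\cC_0^\circ$ it equals $|\bx|\ge\delta_\theta\ge0$. The signed distances of the perturbed cones converge to it uniformly on $\mathcal B$. As $d<0$, the support of $w$ therefore lies in
\[
\{d-\eta_l<\delta_\theta<d+\pi+\eta_l\}=T_lL_d,\qquad T_l\bx=(1+2\eta_l/\pi)\bx+O(\eta_l)\mathbf e_3,
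\]
for some $\eta_l\to0$. The maps $T_l$ preserve the angle $\phi$.

Let $Q$ denote the form with flux $\omega$. Fourier expansion in $\phi$ gives $\omega\|w\nabla\phi\|\le Q[w]^{1/2}$, as in \cite{LW}. Hence $Q_l[w]\ge(1-|\omega_l-\omega|/\omega)^2Q[w]$. Rescaling the inequality on $L_d$, we obtain
\[
Q_l[w]\ge(1-o(1))\int\big(1+c\,W\circ T_l^{-1}\big)|w|^2d\bx .
\]
On $\mathcal B$, both $W\circ T_l^{-1}$ and $W_l$ converge uniformly to $W$, which is bounded away from zero there. This proves \eqref{inner}.

\emph{Optimality.} Take $g=\eta(x/L)\psi_1$ with $0\ne\eta\in C_0^\infty(1,2)$. By \eqref{form}, the corresponding functions $u_L$ satisfy
\[
\fa[u_L]\le C(\lambda_1+L^{-2})\int\|g\|^2dx\le C'\int W|u_L|^2d\bx .
\]
Their supports escape to infinity as $L\to\infty$. This proves the last assertion. \qed

\section{Layers without an abrupt transition}\label{S5}

We prove Proposition~\ref{P4}. Near a compact convex set disjoint from $\Gamma$, the potential $\mathbf A$ is a gradient. It therefore suffices to find a $k$-dimensional subspace of $C_0^\infty(\Lambda_d)$, supported in such a set, on which $\|\nabla u\|^2-\|u\|^2$ is negative definite.

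(i) Theorem~\ref{T1} with $\omega=0$ provides such a subspace, supported in a compact convex subset of $\operatorname{int}\cC$. The lines $\R\gamma(s)$ miss $\operatorname{int}\cC$. So $\Gamma$ misses this subset when $\mathbf e$ is close to $\partial\cC$.

(ii) Inside $\cC$ we have $\delta(\bx)=\max_s\mathbf n(s)\cdot\bx$. Let $\mathcal S(\bx)$ be the set of maximising normals. They correspond to the nearest boundary points.

The cut locus of $\gamma$ in $\cC\cap\mathbb S^2$ is the closure of the set of points with more than one nearest point on $\gamma$. If it were a single point, every inner normal geodesic would minimise up to that point, and $\gamma$ would be a circle. Hence there are two non-parallel vectors $\mathbf p$ with $\delta(\mathbf p)=-1$ and $\#\mathcal S(\mathbf p)\ge2$. Every line through the origin has distance at least $c|d|$ from one of the two points $|d|\mathbf p$.

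Fix either vector $\mathbf p$. As $d\to-\infty$, locally uniformly in $\by$,
\[
\delta(|d|\mathbf p+\by)-d\ \longrightarrow\ \delta_{\mathbf p}(\by):=\max_{\nu\in\mathcal S(\mathbf p)}\nu\cdot\by .
\]
The set $\mathcal S(\mathbf p)$ is a closed subset of the circle $\{\nu\in\mathbb S^2:\nu\cdot\mathbf p=-1\}$. It is not the whole circle, because $\cC$ is not circular. Let $\nu_1\ne\nu_2$ be the endpoints of a complementary arc.

The plane spanned by $\nu_1$ and $\nu_2$ meets the circle only in these two points. So there is $\mathbf q\perp\nu_1,\nu_2$ with $\nu\cdot\mathbf q<0$ for all other $\nu\in\mathcal S(\mathbf p)$. As $L\to\infty$, locally uniformly in $\by$,
\[
\delta_{\mathbf p}(L\mathbf q+\by)\longrightarrow\max(\nu_1\cdot\by,\nu_2\cdot\by).
\]
Consider the layer $\{0<\max(\nu_1\cdot\by,\nu_2\cdot\by)<\pi\}$. By the two limits, each of its compact subsets has a translate inside $\Lambda_d$ for all large $|d|$, at a bounded distance from $|d|\mathbf p$.

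This layer is the product of $\R$ and a broken planar strip of width $\pi$. The Dirichlet Laplacian on such a strip has an eigenvalue below $1$ for every angle in $(0,\pi)$ \cite{ABGM,DLR}. The product therefore has essential spectrum below $1$, and it carries compactly supported test spaces of every dimension. Translating one of them towards the point $|d|\mathbf p$ that is far from $\Gamma$ finishes the proof. \qed

\appendix
\section{Compactness near the vertex}\label{SA}

\begin{lem}\label{comp}
For large $R$, the closure of $\fa_R$, defined on the restrictions to $\Omega_R$ of functions in $C_0^\infty(\Omega)$, has discrete spectrum in $L^2(\Omega_R)$.
\end{lem}

\begin{proof}
Let $(u_l)$ be bounded in the form norm. By the diamagnetic inequality, $(|u_l|)$ is bounded in $H^1(\Omega_R)$. Use a cut-off in $R-1<r<R$, and apply Sobolev's inequality in $\R^3$ and in the Lipschitz domain $\cE_{R-1}\setminus\overline{\cE_R}$. This shows that $(u_l)$ is bounded in $L^6(\Omega_R)$.

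Since $\mathbf A$ is locally bounded in $\Omega$, the sequence is also bounded in $H^1_{\rm loc}(\Omega_R)$. So a subsequence converges almost everywhere. As $\Omega_R$ is bounded, the $L^6$ bound gives convergence in $L^2(\Omega_R)$.
\end{proof}

\end{document}
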